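# Exact sign-free snapshots of interacting lattice fermions and the limits of classical sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical algorithm is given that generates quantum gas microscope snapshots of the Hubbard model in equilibrium by direct sampling. The snapshots are independent and exactly distributed, and carry neither a sign nor a weight. Each occupation number is drawn with the help of one random connected diagram. A nonzero readout error rate $p$ enlarges the range of the method exponentially. In two dimensions it covers $|U|\lesssim p^5T^2/t$ at any filling, whereas the best previous sampler requires $|U|\lesssim t\,e^{-\Theta(t/T)}$. For $p>0$, a variant covers the Mott insulator down to temperatures of order $t^2/U$. Conversely, for a family of half-filled models with non-negative determinantal Monte Carlo weights, efficient numerically exact sampling at $U/t\gtrsim(p+e^{-t/2T})^{1/2}$ would collapse the polynomial hierarchy. Barring such a collapse, the sampling sign problem has no general solution, and the exponential restriction is necessary for perfect readout.

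## I. INTRODUCTION

Cold fermions in optical lattices realize the Hubbard model, and quantum gas microscopes image them atom by atom [1]. Each experimental run returns a configuration of occupation numbers, from which counting statistics and conditional correlators are extracted [2]. A classical counterpart of such an experiment must therefore produce samples as well as expectation values.

Humeniuk and Wan [3] constructed one by nesting componentwise sampling inside determinantal quantum Monte Carlo (DQMC); see also Ref. [4]. Their pseudo-snapshots are correlated by the outer Markov chain and carry signed weights, even at half filling, where DQMC itself is sign-free. The average sign falls exponentially with the imaged area. They left open whether this sampling sign problem can be removed.

Samplers with proven efficiency were first found at high temperature [5,6]. At arbitrary temperature the strongest result is due to Han, Zhao and Liu [7], who sample to accuracy $\epsilon$ in time $\mathrm{poly}(N,\log1/\epsilon)$ for couplings below $e^{-\Theta(\beta)}$ and ask for the optimal threshold. Their method uses mixtures of Gaussian states, which in general do not exist beyond that scale [8]. At strong coupling, such mixtures are known for $\beta\lesssim U^{-1}\log(U/t)$ [8], and a quantum algorithm is known for small $\beta t$ [9]. Partition functions can be estimated much more widely: for couplings below a power of the temperature [10], and at every coupling in Kramers-symmetric models, including the half-filled bipartite Hubbard model [11].

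Two observations allow us to go further. First, drawing a bit exactly does not require its probability, but only an unbiased estimate of it that lies in $[0,1]$. This is the principle of Bernoulli factories [12], and a tree expansion like that of Ref. [10] supplies the estimate. Second, readout errors keep the matrix that is inverted in componentwise sampling well conditioned at every temperature. Noise is known to aid classical simulation in other settings [13], and weak Gaussian insertions are used in Ref. [7]. Here the insertions may be almost projective.

We obtain (i) an exact direct sampler for weakly interacting metals and band insulators, (ii) an exact linear-time sampler for Mott insulators, and (iii) a hardness theorem, which shows that the dependence of (i) on temperature and readout error is optimal up to exponents.

## II. DIRECT SAMPLING WITHOUT REWEIGHTING

Consider the Hubbard model on $N$ sites,

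$$H=\sum_{j,l}h_{jl}\,c_j^\dagger c_l+\sum_iU_i\,n_{i\uparrow}n_{i\downarrow},\tag{1}$$

at inverse temperature $\beta=1/T$. The index $j=(i,\sigma)$ runs over $D=2N$ modes. The Hermitian matrix $h$ conserves spin and contains the hopping and the chemical potentials. We assume $\|h\|\le W$ and $|U_i|\le U$.

Each occupation number is misreported independently with probability $p\in[0,\frac12)$. With $F_j(1)=p+(1-2p)n_j$ and $F_j(0)=1-F_j(1)$, a snapshot $m\in\{0,1\}^D$ has probability

$$P(m)=\frac1Z\mathrm{Tr}\Big[e^{-\beta H}\prod_jF_j(m_j)\Big].\tag{2}$$

The case $p=0$ is the projective measurement of Ref. [3]. Unequal loss and false-count rates in $[p,\frac12]$ can be added by classical postprocessing.

Suppose the modes $K=\{1,\dots,k-1\}$ have been sampled, and put $F=\prod_{j\in K}F_j(m_j)$. Then

$$P(m_k=1\mid m_K)=p+(1-2p)\mathcal N_k,\qquad \mathcal N_k=\frac{\mathrm{Tr}(e^{-\beta H}n_kF)}{\mathrm{Tr}(e^{-\beta H}F)}.\tag{3}$$

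Let $\mathcal N_k^0$ be the same ratio in a solvable reference model. We seek a random number $Y$ such that

$$\mathbb E\,Y=\mathcal N_k-\mathcal N_k^0,\qquad X\equiv p+(1-2p)(\mathcal N^0_k+Y)\in[0,1]\ \text{ always}.\tag{4}$$

The algorithm draws a fresh $Y$ and sets $m_k=1$ with probability $X$. Averaged over $Y$, this is exactly Eq. (3). After $D$ steps the snapshot therefore has distribution (2), and different runs are independent.

Operations are counted in exact real arithmetic. Uniform random numbers and elementary functions have unit cost, and diagonalization has cubic cost.

### A. Free fermions with imperfect readout

Let $H_0$ be the quadratic part of $H$, with Green's function $G=\langle cc^\dagger\rangle_0=(1+e^{-\beta h})^{-1}$. We have $F_j(m_j)=(1-2p)(-1)^{m_j}(c_jc_j^\dagger-\nu_j)$, where $\nu_j=(m_j-p)/(1-2p)$. The determinant formula of Ref. [3] becomes

$$P_0(m_K)=(1-2p)^{|K|}(-1)^{\sum_{j\in K}m_j}\det(G_{KK}-\nu),\tag{5}$$

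with $\nu=\mathrm{diag}(\nu_j)$. Let $M$ be $(G_{KK}-\nu)^{-1}$, padded with zeros to size $D\times D$, and define

$$\delta=p+\frac{1-2p}{1+e^{\beta W}}\le\frac12.\tag{6}$$

All singular values of $\nu-\frac12$ equal $1/(2-4p)$, while $\|G-\frac12\|\le\frac12-(1+e^{\beta W})^{-1}$. The triangle inequality gives, for every measurement record,

$$\|M\|\le(1-2p)/\delta.\tag{7}$$

By Eq. (5) and Cramer's rule, $P_0(m_k\mid m_K)=(1-2p)/|M'_{kk}|$, where $M'$ belongs to the set $K\cup\{k\}$. Every free conditional probability thus lies in $[\delta,1-\delta]$. Consequently $|Y|\le\delta$ suffices for the second condition in Eq. (4).

In the presence of $F$, Wick's theorem holds with the propagator

$$g(\tau,\tau')=g_0(\tau,\tau')-e^{-\tau h}G\,M\,(1-G)e^{\tau'h},\tag{8}$$

$$g_0(\tau,\tau')=\begin{cases}e^{(\tau'-\tau)h}(1-G),&\tau\le\tau',\\-e^{(\tau'-\tau)h}G,&\tau>\tau'.\end{cases}\tag{9}$$

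This is shown in Appendix A. In particular, $\mathcal N_k^0=g_{kk}(0,0)$.

### B. Random diagrams

Let $\Delta\ge0$ be the distance from zero to the spectrum of $h$. Put $\varphi(\tau,\tau')=e^{-\Delta|\tau-\tau'|_\beta/2}$, where $|\cdot|_\beta$ is the distance on a circle of length $\beta$.

A diagram consists of a root $(k,0)$ and $n$ interaction vertices $(i,\tau)$. It defines a $(2n+1)\times(2n+1)$ matrix of propagators. The root owns one row and one column, and every other vertex owns one row and one column per spin. We call these rows and columns *legs*. The number $Y$ is generated as follows.

1. Starting at the root, give each leg a child with probability $1/4$. The line to the child occupies the child's leg of the same spin and opposite type. Its other three legs are treated recursively.
2. For a parent at time $\tau$, draw the child's time $\tau'$ with density proportional to $\varphi(\tau,\tau')$. Draw its site $i$ with probability proportional to $|g_e|$, where $g_e$ is the propagator on the line $e$. Let $\omega_e$ be $-U_ig_e$ divided by the probability density of this choice. If all candidates $g_e$ vanish, return $Y=0$.
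3. Draw $u_e\in[0,1]$ uniformly for each line. Let $s_{ab}$ be the smallest $u_e$ on the path between vertices $a$ and $b$, with $s_{aa}=1$.
4. Multiply each matrix entry joining $a$ and $b$ by $s_{ab}$. For each line, replace its row by the unit vector of its column. Call the resulting determinant $\mathcal D$.

Return $Y=0$ if $n=0$, and otherwise

$$Y=\mathrm{Re}\,\frac{\mathcal D\prod_e\omega_e}{(1/4)^n(3/4)^{2n+2}}.\tag{10}$$

The branching is subcritical, and the mean of $n$ is 2 for every system size. The sign of $Y$ only shifts the bias of one coin, so no sign is carried along the chain.

## III. APPLICATIONS

### A. Metals and band insulators

Let the sites lie in $\mathbb Z^d$ or in a periodic box, with positions $x_j$ and $\ell^1$ distances. Let $r\ge1$ bound the hopping range, and define

$$v=\max_j\sum_l|h_{jl}||x_j-x_l|,\qquad\tau_c=\min(\beta,4/\Delta),\qquad\xi=1+r+6v\tau_c/\delta.\tag{11}$$

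**Theorem 1.** *If*

$$U\,\tau_c\,\xi^{d/2}\le\delta^4/400,\tag{12}$$

*the algorithm of Sec. II produces a snapshot with distribution (2) in $O(N^3)$ expected operations.*

The proof is in Appendices A and B. No symmetry or particular filling is needed, and the cost has the same order as one inner loop of Ref. [3].

On the square lattice with $\beta t\ge1$ we have $v=4t$ and $\xi\le25\beta t/\delta$. Since $\delta\ge p$, condition (12) holds whenever

$$U\le10^{-4}\,p^5\,T^2/t.\tag{13}$$

At fixed $p>0$, a power law thus replaces the exponentially small window of Ref. [7]. In a band insulator $\tau_c\le4/\Delta$, so the window stays open as $T\to0$. At $p=0$ the window has the same exponential form as in Ref. [7], but the samples are exact and need no Markov chain. That work, in turn, treats more general interactions and measurements.

Abandoning trees with more than $O(\log(N/\epsilon))$ vertices changes the distribution by at most $\epsilon$ in total variation. The worst-case cost is then $\mathrm{poly}(N,\log1/\epsilon)$. Because $M$ is bounded, rounding to polynomially many digits preserves this guarantee.

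### B. Mott insulators

At strong coupling we take the atomic limit as the reference in Eq. (4). Let the hopping graph have degree at most $z$ and amplitudes of modulus at most $t$, and let $h_{jj}=-\mu_i$. The atomic charge gap is $\Delta_c=\max\{0,\min_i\min(\mu_i,U_i-\mu_i)\}$.

**Theorem 2.** *There is $c_z>0$, depending only on $z$, such that for $p>0$ and*

$$\beta t\,\min(1,t/\Delta_c)\le c_z\,p^{10},\tag{14}$$

*a snapshot with distribution (2) can be produced in $O(N)$ expected operations.*

The proof is in Appendix C. At half filling $\Delta_c=U/2$. For fixed $p$, the theorem therefore reaches a constant multiple of the superexchange scale $t^2/U$, which lies far below $t$ at large $U$. For small $\beta t$ it covers every $U$ and every doping. These are the regimes in which Ueltschi proved analyticity of the free energy [14].

### C. The sampling sign problem at half filling

For constants $t$, $U$ and $r$, let $\mathcal H$ be the following class of models (1) on finite subsets of $\mathbb Z^2$. The hopping has range $r$, may be complex, is the same for both spins, and only connects opposite sublattices. The interaction is $U$ on one sublattice and zero on the other, with $\mu_i=U_i/2$. Finally, $\|h\|\le3t$ and $\Delta\ge t/2$.

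A staggered particle-hole transformation of one spin turns these half-filled models into Kramers-symmetric attractive ones. Hence DQMC has non-negative weights [15], and the partition function can be estimated in polynomial time [11].

**Theorem 3.** *There are constants $r,u_0,c>0$ with the following property. Fix rational $t,U,\beta,p$ with $0<U\le u_0t$ and*

$$p+e^{-\beta t/2}\le c\,(U/t)^2.\tag{15}$$

*Suppose a classical algorithm samples (2) for the models in $\mathcal H$, to total variation distance $\epsilon$, in worst-case time $\mathrm{poly}(N,\log1/\epsilon)$. Then the polynomial hierarchy collapses to its third level. The same holds if the algorithm may attach non-negative weights of mean one to its snapshots.*

Appendix D gives the proof. It builds on the hardness of fermionic linear optics with non-Gaussian inputs [16], and on the use of fault tolerance for noisy and thermal sampling of qubits [17]. The new difficulty is that the only non-Gaussian resource is a weak on-site repulsion in thermal equilibrium.

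Assume that the hierarchy does not collapse. Then no choice of Hubbard-Stratonovich decoupling gives an efficient scheme with non-negative reweighting factors for all sign-free models. Moreover, for small $p$ and large $\beta t$, Theorems 1 and 3 bracket the coupling $U_c$ at which efficient sampling of $\mathcal H$ first fails:

$$c_1\,(p+e^{-3\beta t})^5\le U_c/t\le c_2\,(p+e^{-\beta t/2})^{1/2}.\tag{16}$$

At $p=0$ this gives $U_c=t\,e^{-\Theta(\beta t)}$. It answers the question of Ref. [7] for sampling, up to the constant in the exponent. As $T\to0$ it gives $U_c=t\,p^{\Theta(1)}$, so the readout error in Theorem 1 cannot be dispensed with.

## IV. CONCLUSION

Snapshots of interacting fermions can be sampled directly, with no sign, weight, Trotter error or autocorrelation, at both weak and strong coupling. At weak coupling the controlling parameter is the readout error plus an exponentially small thermal term. At larger couplings, snapshots can be intractable even when the partition function is easy to estimate.

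The constants in Theorems 1 and 2 are far from optimized and do not certify current experimental parameters, for which Ref. [3] remains the practical method. Theorem 3 concerns engineered hopping patterns and exponentially small errors. Hardness at constant error or for the uniform square lattice remains open, as do the sharp exponents in Eq. (16).

## Appendix A: Bounds on the conditioned propagator

**Wick's theorem.** Equation (9) is $(g_0)_{jl}=\langle\mathcal T c_l^\dagger(\tau')c_j(\tau)\rangle_0$, with the creation operator on the left at equal times. The operator $F\propto\prod_{j\in K}(n_j-1+\nu_j)$ stands to the right of all others. The expectation of a time-ordered product of pairs $c^\dagger c$ times this product is therefore the determinant of

$$\begin{pmatrix}g_0(\tau,\tau')&-(e^{-\tau h}G)_{\cdot K}\\ \big((1-G)e^{\tau'h}\big)_{K\cdot}&-(G_{KK}-\nu)\end{pmatrix}.$$

Dividing by the determinant of the lower right block leaves that of the Schur complement, which is Eq. (8).

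**Decay in time.** By the spectral theorem, $e^{-\tau h}G$ and $(1-G)e^{\tau h}$ have norm at most $e^{-\Delta|\tau|_\beta}$ for $0\le\tau\le\beta$. With Eq. (7) and the triangle inequality on the circle,

$$\|g(\tau,\tau')\|\le\Gamma\varphi(\tau,\tau')^2,\qquad\Gamma=\frac3{2\delta},\qquad\int_0^\beta\varphi\,d\tau'\le\tau_c.\tag{A1}$$

**Decay in space.** We use a Combes-Thomas argument [18]. For $0<\tau'<\beta$, Eq. (8) shows that $(\partial_\tau+h)g$ is minus the delta function at $\tau=\tau'$. It also gives $g(0,\tau')+g(\beta,\tau')=-M(1-G)e^{\tau'h}$. It follows that each column $\psi$ of $g$, with $\chi=\psi(0)+\psi(\beta)$, satisfies

$$\chi_j=0\quad(j\notin K),\qquad\psi_j(0)=\nu_j\chi_j\quad(j\in K).\tag{A2}$$

A homogeneous solution has $\psi(0)=G\chi$. Then (A2) implies $(G_{KK}-\nu)\chi_K=0$, so $\psi=0$. The boundary value problem thus has a unique solution.

Fix a site $x_0$, and set $S=\mathrm{diag}(e^{\pm\kappa|x_j-x_0|})$ with $\kappa=\min(1/r,\delta/6v\tau_c)$. Write $ShS^{-1}=h+\Lambda$. Since $\kappa r\le1$, the absolute row and column sums of $\Lambda$ are at most $2\kappa v$. Hence $\Gamma\tau_c\|\Lambda\|\le\frac12$.

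The conditions (A2) are diagonal in $j$, so $\tilde g=SgS^{-1}$ obeys them too. By uniqueness,

$$\tilde g(\tau,\tau')=g(\tau,\tau')+\int_0^\beta g(\tau,\sigma)\,\Lambda\,\tilde g(\sigma,\tau')\,d\sigma.$$

Let $A=\sup\|\tilde g\|/\varphi$, which is finite in a finite system. Equation (A1) and $\varphi(\tau,\sigma)\varphi(\sigma,\tau')\le\varphi(\tau,\tau')$ give $A\le\Gamma+A/2$, so $A\le2\Gamma$.

Now apply the Cauchy-Schwarz inequality to the row or column of $\tilde g$ at $x_0$. The propagator conserves spin, and $\sum_xe^{-2\kappa|x|}\le(1+1/\kappa)^d\le\xi^d$. Therefore

$$\sum_j|g_{jl}(\tau,\tau')|,\ \ \sum_l|g_{jl}(\tau,\tau')|\ \le\ \frac3\delta\,\xi^{d/2}\varphi(\tau,\tau').\tag{A3}$$

By continuity this also holds when one of the two times is zero.

**Minors.** Let $s_{ab}=y_a\cdot y_b$ with real unit vectors $y_a$. We claim that every $\ell\times\ell$ minor of the matrix with entries $s_{ab}\,g$ has modulus at most

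$$(1+\delta^{-1/2})^{2\ell}\le(3/\delta)^\ell.\tag{A4}$$

For $g_0$ we follow Ref. [19]. Take independent copies of the free system, with total Hamiltonian $\bar H_0$, and form linear combinations of their fermion operators with coefficients $y_a$. Up to a sign, a minor of $s_{ab}\,g_0$ then equals

$$\mathrm{Tr}\big(e^{-t_0\bar H_0}o_1e^{-t_1\bar H_0}\cdots o_{2\ell}\,e^{-t_{2\ell}\bar H_0}\big)\big/\mathrm{Tr}\,e^{-\beta\bar H_0},$$

where $\|o_b\|=1$, $t_b\ge0$ and $\sum_bt_b=\beta$. Hölder's inequality for Schatten norms bounds this by 1.

The entries of the second term in Eq. (8) are inner products of vectors with norms at most 1 and $1/\delta$. Tensoring with $y_a$ preserves these norms, so its minors of size $b$ are at most $\delta^{-b}$ by Gram's inequality. Expanding the determinant of the sum gives the bound $\sum_b\binom\ell b^2\delta^{-b}$, which implies (A4).

## Appendix B: Tree expansion and proof of Theorem 1

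Scale every $U_i$ by $\zeta$, and expand the numerator and denominator of $\mathcal N_k$ in Dyson series. By Appendix A and the linked-cluster theorem, as formal power series,

$$\mathcal N_k(\zeta)=\sum_{n\ge0}\frac{\zeta^n}{n!}\sum_{i_1,\dots,i_n}\int d\tau_1\cdots d\tau_n\prod_{a=1}^n(-U_{i_a})\;{\det}^{c}\,g.\tag{B1}$$

Here $\det^c$ is the part of the determinant that is connected with respect to the vertices $0,\dots,n$, with 0 the root. The forest formula [20] states that

$${\det}^c\,g=\sum_{\text{trees}}\int_{[0,1]^n}du\,\Big(\prod_e\frac{\partial}{\partial s_e}\Big)\det[s_{ab}\,g]\Big|_{s=s(u)}.\tag{B2}$$

The sum runs over spanning trees, and $s(u)$ is the matrix of step 3. This matrix is positive semidefinite with unit diagonal.

Each derivative selects one entry $g_e$ joining its two vertices. Different derivatives select different rows and different columns, and the remaining factor is $\mathcal D$. Every vertex is identified by the sequence of legs leading to it from the root, so each tree of step 1 has exactly $n!$ labelings. Relabeling permutes rows and columns together and leaves $\mathcal D$ unchanged. The labelings therefore cancel the $1/n!$.

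A tree with $n$ interaction vertices has $2n+2$ unused legs. Step 1 thus generates it with probability $(1/4)^n(3/4)^{2n+2}$. Hence the $n$th coefficient of (B1) is the expectation of the fraction in Eq. (10), restricted to trees of that size.

By (A1) and (A3), $|\omega_e|\le3U\tau_c\xi^{d/2}/\delta$. Up to a sign, $\mathcal D$ is a minor of size $n+1$, so (A4) applies. The fraction in Eq. (10) therefore has modulus at most

$$\frac{16}{3\delta}\lambda^n,\qquad\lambda=\frac{64\,U\tau_c\,\xi^{d/2}}{\delta^2}\le0.16\,\delta^2.\tag{B3}$$

The series (B1) converges for $|\zeta|<1/\lambda$. The two traces in Eq. (3) are entire in $\zeta$, and the denominator is positive at $\zeta=1$. So the sum at $\zeta=1$ is the real number $\mathcal N_k$. Finally, (B3) gives $|Y|<\delta$ for $n\ge1$. Both conditions in Eq. (4) hold.

For the cost, diagonalize $h$ once. The matrix $M$ is updated in $O(D^2)$ operations per step by block inversion [3]. A row or column of $g$ costs $O(D^2)$, so a diagram costs $O(nD^2+n^2D+n^3)$. Since $n$ has an exponential tail, the expected total is $O(D^3)$. ∎

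## Appendix C: Hopping expansion and proof of Theorem 2

Write $H=H_{\rm at}+\sum_bH_b$, where the hopping term on bond $b$ has $\|H_b\|\le2t$. Set $F_y=Fe^{yn_k}$ for complex $|y|\le\frac12$. Then $\mathcal N_k=\partial_y\log\mathrm{Tr}(F_ye^{-\beta H})$ at $y=0$.

For a connected set $B$ of bonds covering $n_B\le2|B|$ sites, define

$$\Phi_B(\zeta)=\frac{\mathrm{Tr}\,F_y\,e^{-\beta(H_{\rm at}+\sum_{b\in B}\zeta_bH_b)}}{\mathrm{Tr}\,F_y\,e^{-\beta H_{\rm at}}},\qquad w(B)=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\Phi_B(\mathbb 1_{B'}).$$

The traces and operators are restricted to the covered sites. Traces of even operators factorize over disjoint sets of sites. By Möbius inversion, $\mathrm{Tr}(F_ye^{-\beta H})$ is therefore its atomic value times $\sum\prod w(B)$, summed over families of site-disjoint sets $B$.

Let $|\zeta_b|\le R$ with $R\ge2$, and assume $\beta t\min(1,t/\Delta_c)\le1/zR^2$. Because $F\ge p^{2n_B}$ and $\mathrm{Re}\,e^y\ge\frac12$, the denominator of $\Phi_B$ has modulus at least $\frac12p^{2n_B}\mathrm{Tr}\,e^{-\beta H_{\rm at}}$. The inequality $\|e^A\|_1\le\mathrm{Tr}\,e^{(A+A^\dagger)/2}$ [21] bounds the numerator by $2\,\mathrm{Tr}\,e^{-\beta H'}$, where $H'=H_{\rm at}+\sum_b\mathrm{Re}\,\zeta_b\,H_b$. There are two cases.

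* If $\beta t\le1/zR^2$, then $\mathrm{Tr}\,e^{-\beta H'}\le e^{2|B|}\,\mathrm{Tr}\,e^{-\beta H_{\rm at}}$.
* Otherwise $z\beta R^2t^2\le\Delta_c$. Shift the energy of a singly occupied site to zero, so that $\mathrm{Tr}\,e^{-\beta H_{\rm at}}\ge1$. Let $Q_b$ project on states in which an end of $b$ is not singly occupied. Then $H_{\rm at}\ge(\Delta_c/z)\sum_bQ_b$. Since $(1-Q_b)H_b(1-Q_b)=0$, unit vectors obey $|\langle\psi|H_b|\psi\rangle|\le4t\|Q_b\psi\|$. Completing the square gives $H'\ge-4zR^2t^2|B|/\Delta_c$, so $\mathrm{Tr}\,e^{-\beta H'}\le4^{n_B}e^{4|B|}$.

In both cases $|\Phi_B|\le(C/p^4)^{|B|}$ for an absolute constant $C$. The weight $w(B)$ is the sum of those Taylor terms of $\Phi_B$ that contain every $\zeta_b$. Cauchy's estimate gives

$$|w(B)|\le\big(2C/p^4R\big)^{|B|}.$$

The number of sets $B$ of size $\ell$ covering a given site is at most exponential in $\ell$, with a rate depending on $z$. The Kotecký-Preiss theorem [22] thus applies to the weights $w(B)\vartheta^{-|B|}$, where $\vartheta=C_z/p^4R<1$ and $C_z$ is large enough. The logarithm of $\sum\prod w(B)$ is an absolutely convergent sum over clusters. Those that cover a given site and contain $\ell$ bonds, counted with multiplicity, contribute at most $\vartheta^\ell$.

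Only clusters covering the site of mode $k$ depend on $y$. Cauchy's estimate in $y$ gives

$$\mathcal N_k=\mathcal N_k^0+\sum_{\ell\ge1}a_\ell,\qquad|a_\ell|\le2\vartheta^\ell,$$

where $\mathcal N_k^0\in[0,1]$ is the atomic value.

Enumerating the clusters and evaluating their traces yields $a_\ell$ in $e^{A_z\ell}$ operations, for a constant $A_z>0$ [23]. Put $q=e^{-A_z}/2$. Draw $\ell$ with probability $(1-q)q^{\ell-1}$, and let $Y$ be $a_\ell$ divided by this probability. Then $Y$ is unbiased and has bounded expected cost.

Choose $R$ to be a large $z$-dependent multiple of $p^{-5}$, so that $\vartheta\le\min(q,p/4)$. Then $|Y|\le p$, and Eq. (4) holds. The assumption on $\beta t$ becomes Eq. (14). ∎

## Appendix D: Proof of Theorem 3

We encode a graph state in the Gibbs state, show that its errors are sparse, and postselect a fault-tolerant computation. A *herald* is a prescribed reading of some modes.

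### 1. Fault-tolerant measurement patterns

The graph state of a graph $\mathcal G$ is $|\mathcal G\rangle\propto\sum_x\prod_{uv\in\mathcal G}(-1)^{x_ux_v}|x\rangle$. We use the following form of the threshold theorem.

*There is $q_0>0$ such that, given a quantum circuit $\mathcal C$ and $\epsilon'>0$, the following can be constructed in time $\mathrm{poly}(|\mathcal C|,\log1/\epsilon')$: a bipartite graph $\mathcal G$ in $\mathbb Z^2$ with degrees between 1 and 3 and bounded edge lengths; an adaptive measurement of its qubits in bases $|0\rangle\pm e^{i\theta}|1\rangle$ with $\theta\in\frac\pi4\mathbb Z$; and a classical decoder. The decoded output is $\epsilon'$-close to that of $\mathcal C$ whenever Pauli $Z$ errors strike a random vertex set $\mathcal Z$ with $\Pr(S\subseteq\mathcal Z)\le q_0^{|S|}$ for all $S$.*

This is the theorem for local stochastic noise [24], which holds on a chain with short-range gates and fresh ancillas [25], translated into graph states as in Ref. [26]. Each wire becomes a path, and each single-qubit gate an even number of steps. A CNOT becomes an edge from an even vertex of the control path to an odd vertex of the target path, which makes $\mathcal G$ bipartite.

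### 2. An entangled pair from four sites

Take interacting sites $a_1,a_2$ and free sites $b_1,b_2$. Put $a_\pm=(a_1\pm a_2)/\sqrt2$, and likewise $b_\pm$. With $t_+=2t$ and $t_-=t$, let

$$H_4=-\sum_{\sigma,\,s=\pm}t_s(a^\dagger_{s\sigma}b_{s\sigma}+\mathrm{h.c.})+U\sum_{i=1,2}(n_{a_i\uparrow}-\tfrac12)(n_{a_i\downarrow}-\tfrac12).$$

At $U=0$ the gap is $t$, and each spin is in the state $\phi=\frac12(a_1+b_1)^\dagger(a_2+b_2)^\dagger|0\rangle$, with energy $E_0$ under its hopping operator $\hat h$. For small $U/t$ the ground state remains a unique real singlet with two particles of each spin, and the gap is at least $t/2$.

If $a_1$ is doubly occupied and $a_2$ empty, the free sites are left in the state $\sum_{xy}\Psi_{xy}b^\dagger_{x\uparrow}b^\dagger_{y\downarrow}|0\rangle$. The singlet property makes $\Psi$ symmetric. At $U=0$ its only nonzero entry is $\Psi_{22}=\frac14$.

Let $\chi=a_1^\dagger b_1^\dagger|0\rangle$. Expanding in the orbitals $(a_\pm+b_\pm)/\sqrt2$ and $(a_\pm-b_\pm)/\sqrt2$ gives, for $i=1,2$,

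$$f_i(\tau)\equiv\langle\chi|e^{-\tau(\hat h-E_0)}(n_{a_i}-\tfrac12)|\phi\rangle=\tfrac18\big(e^{-2t\tau}-e^{-4t\tau}\big).$$

First-order perturbation theory then yields

$$\Psi_{11}=-U\sum_i\int_0^\infty f_i^2\,d\tau+O(U^2/t^2)=-\frac U{768\,t}+O(U^2/t^2).$$

Hence $\det\Psi=-U/3072t+O(U^2/t^2)$. Write $\Psi=O^T\mathrm{diag}(\lambda_1,\lambda_2)O$ with $O$ orthogonal and $|\lambda_2|\le|\lambda_1|\le1$. Then $|\lambda_2|\ge|\det\Psi|$ is at least a constant times $U/t$. The contraction $L=\mathrm{diag}(\sqrt{\lambda_2/\lambda_1},1)\,O$ satisfies $L\Psi L^T=\lambda_2\mathbb 1$.

### 3. The Hamiltonian

Assign to each edge of $\mathcal G$ one copy of $H_4$ and three half-filled dimers. Each dimer has hopping $t$, one interacting site and one free site. Let $H_{\rm ref}$ be the sum of all these decoupled systems.

We take $H=\mathcal VH_{\rm ref}\mathcal V^\dagger$, where $\mathcal V$ is a spin-independent single-particle unitary on the free sites. It leaves the interaction unchanged. Measuring the Gibbs state of $H$ is equivalent to preparing that of $H_{\rm ref}$, applying $\mathcal V$, and measuring.

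The unitary has an edge layer and a vertex layer, each consisting of blocks of bounded size. After enlarging the unit cell, $H$ therefore lies in $\mathcal H$ for a fixed $r$. Its amplitudes come from a finite set of algebraic numbers.

**Edge layer.** The five free orbitals of an edge are mapped to two *rails* leading to its even vertex, two rails leading to its odd vertex, and one spare mode. The orbitals $b_1,b_2$ are sent to the first pair of rails by $\mathsf HL/\sqrt2$ and to the second by $L/\sqrt2$, where $\mathsf H$ is the Hadamard matrix. The spare mode completes this map to an isometry, which we extend to a unitary.

The edge herald requires that $a_2$ and the spare mode read empty, and that the other four interacting sites read doubly occupied. Even vertices use only spin up, and odd vertices only spin down. The other readings are ignored.

Suppose all four subsystems are in their ground states and no herald bit is misread. Then the herald has probability at least a constant times $(U/t)^2$, and it leaves the dimers' free orbitals empty. The rails in use are in a state $\omega$ that is an equal mixture of four components:

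* the pair $\frac12\sum_{x,y\in\{0,1\}}(-1)^{xy}|x,y\rangle$, where $x$ and $y$ label the occupied rail at each end;
* a maximally mixed particle at one end and none at the other, in two ways;
* the vacuum.

Thermal excitations and misreadings have probability $O(p+e^{-\beta t/2})$. Conditioned on its herald, an edge is therefore in a state $(1-q)\omega+q\omega'$, with

$$q=O\big((p+e^{-\beta t/2})\,t^2/U^2\big).\tag{D1}$$

The number of particles of each spin is conserved, so $\omega'$ is also a mixture of states with definite particle number at each end. Regrouping the fermion operators by vertices thus produces only overall signs. We may treat the ends as ordinary tensor factors.

**Vertex layer.** A vertex of degree $k$ has rails $(j,x)$ with $1\le j\le k$ and $x\in\{0,1\}$. As in optical fusion [27], mix $(j,1)$ with $(j+1,0)$ on a balanced beam splitter for each $j<k$. The remaining rails $(1,0)$ and $(k,1)$ form the output qubit. A last beam splitter measures it at angle $\theta_v$.

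The vertex herald requires one particle in each symmetric port, none in each antisymmetric port, and one in the output pair. Suppose every end carries at most one particle and there are no misreadings. Then the herald forces all ends to be occupied with equal $x$, and it applies

$$J_v=2^{(1-k)/2}\big(|0\rangle\langle0\cdots0|+|1\rangle\langle1\cdots1|\big).$$

A relative sign $(-1)^{k-1}$ has been removed by a phase on rail $(k,1)$. Without faults, the heralded state is exactly $|\mathcal G\rangle$.

Misreadings introduce no dependence on $\theta_v$. Two flips on the output pair act as $Z$. A single flip passes the herald only if the pair held zero or two particles, and it then gives a uniformly random outcome, as a maximally mixed qubit would. Hence the probability of the heralds and the conditional qubit state $\rho$ do not depend on the angles. The heralded outcomes are ideal measurements of $\rho$.

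### 4. Sparsity of the errors

A *fault* is an edge in the state $\omega'$ or a vertex with a misread bit. Before conditioning on the vertex heralds, faults are independent and have probability at most $\max(q,6p)$.

For a set $f$ of faults, let $R$ contain the faulty vertices and the endpoints of faulty edges. The *halo* of a fault consists of the vertices within distance one of it. Faults with overlapping halos are joined into clusters. Let $\rho_f$ be the unnormalized heralded state given $f$.

Every vertex outside $R$ acts by $J_v$. An edge with both ends outside $R$ thus contributes only a constant and the phase $(-1)^{x_ux_v}$. Every other edge lies within a halo.

Conjugate $\rho_f$ with controlled-$Z$ gates on all edges. The result is a tensor product of $|+\rangle\langle+|$ on each vertex outside the halos and one operator for each cluster, depending only on that cluster. In the basis $Z^z|\mathcal G\rangle$, errors are therefore confined to the halos. Moreover,

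$$\frac{\mathrm{Tr}\rho_f}{\mathrm{Tr}\rho_\emptyset}=\prod_{\text{clusters }\gamma}\frac{\mathrm{Tr}\rho_\gamma}{\mathrm{Tr}\rho_\emptyset}.$$

Without faults, the vertex heralds are independent and have probabilities $2^{2-3k}\ge2^{-7}$. This is because $J_v^\dagger J_v$ is diagonal and the diagonal of $\omega$ is a product distribution over the two ends. Faults do not change the joint state of the ends at vertices outside $R$. Dropping the heralds in $R$ therefore gives $\mathrm{Tr}\rho_\gamma/\mathrm{Tr}\rho_\emptyset\le2^{14|\gamma|}$.

Conditioned on all heralds, $f$ thus has probability proportional to $\prod_\gamma w(\gamma)$, where

$$0\le w(\gamma)\le\eta^{|\gamma|},\qquad\eta=2^{15}\max(q,6p).$$

By deleting clusters, we see that any given clusters all occur with probability at most the product of their weights.

Let $\mathcal Z$ be the error set obtained by dephasing $\rho$ in the basis $Z^z|\mathcal G\rangle$. A halo has at most six vertices. If $S\subseteq\mathcal Z$, the clusters whose halos meet $S$ therefore contain at least $|S|/6$ faults. The number of clusters of a given size whose halo contains a given vertex grows at most exponentially. For small $\eta$ it follows that

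$$\Pr(S\subseteq\mathcal Z)\le\eta^{|S|/12}\prod_{v\in S}\Big(1+\sum_{\gamma:\,v\in\mathrm{halo}(\gamma)}\eta^{|\gamma|/2}\Big)\le(2\eta^{1/12})^{|S|}.$$

By (D1), this is at most $q_0^{|S|}$ when $c$ in Eq. (15) is small enough.

### 5. Postselection

Applying a uniformly random stabilizer of $|\mathcal G\rangle$ dephases $\rho$ in the basis $Z^z|\mathcal G\rangle$. The stabilizer can be absorbed into the measurement, since $X$ sends $\theta$ to $-\theta$ and $Z$ sends it to $\theta+\pi$. The pattern of Sec. D1, modified in this way and applied to $\rho$, therefore simulates $\mathcal C$ to within $\epsilon'$.

Draw the stabilizer, and draw each angle uniformly from its eight values. Run the assumed sampler on the resulting $H$. Accept if all heralds are seen and every angle equals the one that the modified pattern prescribes from the earlier outcomes.

For each stabilizer and outcome string, exactly one choice of angles passes. Since $\rho$ and the herald probability do not depend on the angles, exact accepted samples have the distribution of the adaptive pattern. The acceptance probability is at least $2^{-O(N)}$.

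Let $\mathcal C$ be a PostBQP circuit, whose postselected event has probability at least $2^{-\mathrm{poly}}$. Choose $\epsilon'$ exponentially small compared with this probability, and $\epsilon$ small compared with its product with the acceptance probability. The running time remains polynomial. Postselecting on acceptance and on that event decides the same language classically.

Thus $\mathrm{PP}=\mathrm{PostBQP}\subseteq\mathrm{PostBPP}$ [28], which collapses the polynomial hierarchy to its third level [29].

Finally, suppose the sampler outputs a weight $w\ge0$ of mean one. Its running time bounds $w$ by some $w_{\max}=2^{\mathrm{poly}}$. Postselect also on a coin of bias $w/w_{\max}$. This coin succeeds with the same probability for all angles and removes the weights, so the argument is unchanged. ∎
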